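\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}
\title[Stable solutions of the Choquard equation]{On stable solutions of the Choquard equation: the Joseph--Lundgren threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $N\ge3$, $\alpha\in(0,N)$ and $p>1$ for which the equation $-\Delta u=(I_\alpha*|u|^p)|u|^{p-2}u$ has a nontrivial stable solution in $\R^N$. Solutions may change sign when $p\geq2$, and no growth condition is imposed beyond the finiteness of the Riesz potential. The criterion is an explicit inequality between Gamma functions. It never holds if $N\le10$, and for $\alpha>2$ it fails in every dimension once $p\ge\frac{2\alpha}{\alpha-2}$. When it fails and $p\ne\frac{N+\alpha}{N-2}$, we also exclude nontrivial solutions that are stable outside a compact set.
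\end{abstract}

\maketitle

\section{Introduction}

We study the Choquard equation
\begin{equation}\label{eq}
-\Delta u=(I_\alpha*|u|^p)\,|u|^{p-2}u\quad\mbox{in }\R^N,
\end{equation}
where $N\ge3$, $0<\alpha<N$, $p>1$, and $I_\alpha(x)=c_{N,\alpha}|x|^{\alpha-N}$ is the Riesz kernel with symbol $|\xi|^{-\alpha}$. By a solution we mean a function $u\in C^2(\R^N)$ with $\int|u|^p(1+|y|)^{\alpha-N}dy<\infty$ that satisfies \eqref{eq} pointwise. If $p<2$ we also require $u>0$, so that the equation can be linearized. Set
\[
f=|u|^p,\qquad v=I_\alpha*f,\qquad D(g)=\iint I_\alpha(x-y)g(x)g(y)\,dx\,dy .
\]
The solution is \emph{stable} in an open set $\Omega$ if
\begin{equation}\label{stab}
(p-1)\int v|u|^{p-2}\varphi^2+pD\big(|u|^{p-2}u\varphi\big)\le\int|\nabla\varphi|^2
\end{equation}
for every Lipschitz function $\varphi$ with compact support in $\Omega$. If $\Omega=\R^N$ we simply call $u$ stable.

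To state the result, let
\[
\gamma=\frac{\alpha+2}{2(p-1)},\qquad \sigma=\frac{N-2}{2}-\gamma,
\]
and for $0\le\tau<\frac{N-\alpha}2$ let
\[
\rho_\alpha(\tau)=\frac{\Gamma(\frac{N-\alpha}4)^2}{\Gamma(\frac{N+\alpha}4)^2}\,
\frac{\Gamma(\frac{N+\alpha+2\tau}4)\Gamma(\frac{N+\alpha-2\tau}4)}{\Gamma(\frac{N-\alpha+2\tau}4)\Gamma(\frac{N-\alpha-2\tau}4)} .
\]
In particular $\rho_2(\tau)=1-\frac{4\tau^2}{(N-2)^2}$. Finally, put
\[
H(\tau)=\rho_2(\tau)\big[p-1+p\rho_\alpha(\tau)\big].
\]

\begin{thm}\label{main}
Let $N\ge3$, $0<\alpha<N$ and $p>1$. Equation \eqref{eq} has a nontrivial stable solution if and only if
\begin{equation}\label{JL}
0<\sigma<\frac{N-\alpha}{2}\qquad\mbox{and}\qquad H(\sigma)\le1 .
\end{equation}
When \eqref{JL} holds, there is a smooth, positive, radial stable solution. If $N\le10$, then \eqref{JL} fails for all $\alpha$ and $p$.
\end{thm}

For the local equation $-\Delta u=|u|^{p-1}u$, Farina \cite{F} showed that nontrivial stable solutions exist exactly when $N\ge11$ and $p$ is at least the exponent $p_{JL}$ of Joseph and Lundgren \cite{JL}. The corresponding thresholds for $\Delta^2$ and for $(-\Delta)^s$, $0<s<1$, were obtained in \cite{DDWW} and \cite{DDW} by means of monotonicity formulas.

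Less is known about \eqref{eq}; see \cite{MV3} for a survey of this equation. Its Sobolev exponent is $p_S=\frac{N+\alpha}{N-2}$. Zhao \cite{Z} excluded nontrivial solutions of finite Morse index for $N-\alpha<4$ and $2<p<p_S$. Lei \cite{L} treated positive stable solutions in the Newtonian case $\alpha=2$, where the threshold is again $p_{JL}$. That case is special, because $v=u$ reduces \eqref{eq} to the local equation. A fractional analogue, in which the two operators also have equal order, is studied in \cite{DLQT}. For $\alpha\neq2$ there is no such reduction and, as far as we know, the threshold had not been determined.

Let us comment on \eqref{JL}. Its first part says that $p>p_S$ and $(\alpha-2)p<2\alpha$. In this range \eqref{eq} has a singular solution $A|x|^{-\gamma}$. If $\alpha=2$, then $H-1=(p\rho_2-1)(\rho_2+1)$, so \eqref{JL} is the classical condition $p\ge p_{JL}$. In particular the bound $N\le10$ cannot be improved. If $\alpha>2$, the picture differs from the local one: stable solutions disappear again for $p\ge\frac{2\alpha}{\alpha-2}$. Since $\rho_\alpha(\sigma)\to0$ as $p$ increases to this value, they do exist just below it whenever $N>\alpha+4+2\sqrt{\alpha+2}$.

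The nonexistence part holds under a weaker assumption.

\begin{thm}\label{main2}
Suppose that \eqref{JL} fails and $p\ne p_S$. Then \eqref{eq} has no nontrivial solution that is stable outside a compact set.
\end{thm}

The exponent $p_S$ has to be excluded. In that case a multiple of $(1+|x|^2)^{-\frac{N-2}2}$ solves \eqref{eq}, see \cite{Lieb}. It is stable outside a large ball, by Hardy's inequality and the inequality $D(g)\le C\int|x|^\alpha g^2$ of \cite{SW1}.

Our argument resembles that of Hajlaoui, Harrabi and Ye \cite{HHY} on $\Delta^2u=u^p$, which builds on \cite{WY,CG,Co}. They regard the equation as a system and start from integral estimates that need no bound on $u$. They then test the two equations separately, losing an explicit factor $a_1$ in one and $a_2$ in the other. Stability allows the two estimates to be combined as soon as $a_1a_2>1$. For developments concerning Lane--Emden systems, see \cite{MY,DGH,HZ}. We write \eqref{eq} as the system
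\begin{equation}\label{sys}
-\Delta u=v|u|^{p-2}u,\qquad v=I_\alpha*f .
\end{equation}

The test functions of \cite{HHY} are powers of the two components. These are poorly suited to the second equation in \eqref{sys}, for which there is no chain rule. We use instead $u\omega^2$ in the first equation and $f\omega^2$ in the second, with a weight $\omega$ that decays like $|x|^{-\tau}$. This gives two estimates in terms of the same coupling integral:
\[
a_1\int|\nabla(u\omega)|^2\le\int vf\omega^2,\qquad a_2\int vf\omega^2\le D(f\omega),
\]
where $a_1=\rho_2(\tau)$ and $a_2=\rho_\alpha(\tau)$. They contradict \eqref{stab} when $a_1(p-1+pa_2)>1$. The main new point is the second estimate, which holds with this constant for every order $\alpha$ (Lemma \ref{riesz}). Powers of $u$ come back in the range $(\alpha-2)p\ge2\alpha$, which needs a separate argument.

Several ideas are borrowed. Power weights in the stability inequality appear in \cite{CC}, and the comparison with the radial mode is in the spirit of \cite{DDWW,DDW}. Lemma \ref{decay} is an $\e$-regularity argument of the type used in \cite{KW}. In the existence proof we approximate the singular solution from below and blow up, as in \cite{CDG}, using a subsolution modelled on those of \cite{W}.

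Section 2 contains the integral estimates, the weighted inequality for $I_\alpha$, and a computation in dimension $10$. Theorem \ref{main2} is proved in Section 3 and Theorem \ref{main} in Section 4.

\section{Preliminaries}

We write $\av{g}{B}$ for the mean of $g$ over a ball $B$. We fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$, and we set $\zeta_k=\zeta(\cdot/k)$ and $2^*=\frac{2N}{N-2}$. The form $D$ is nonnegative, so $D^{1/2}$ satisfies the triangle inequality. Both \eqref{eq} and \eqref{stab} are invariant under translations and under the scaling
\[
u\mapsto S_\mu u=\mu^\gamma u(\mu\,\cdot).
\]
We will often use the identities
\begin{equation}\label{exps}
(p-1)\gamma=1+\frac\alpha2,\qquad p\gamma=\frac{N+\alpha}2-\sigma,\qquad p\gamma-\alpha=\frac{N-\alpha}2-\sigma .
\end{equation}

Let $\eta$ be Lipschitz with compact support. Multiplying \eqref{eq} by $u\eta^2$ gives
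\begin{equation}\label{id}
\int|\nabla(u\eta)|^2=\int vf\eta^2+\int u^2|\nabla\eta|^2 .
\end{equation}
If $u$ is stable near the support of $\eta$, the choice $\varphi=u\eta$ in \eqref{stab} then yields
\begin{equation}\label{basic}
(p-2)\int vf\eta^2+pD(f\eta)\le\int u^2|\nabla\eta|^2 .
\end{equation}

\begin{lem}\label{energy}
If $u$ is stable in $B_{2R}(x_0)$, then
\[
R^{-2}\int_{B_R(x_0)}u^2+D\big(f1_{B_R(x_0)}\big)\le CR^{2\sigma},\qquad C=C(N,\alpha,p).
\]
\end{lem}

\begin{proof}
By scaling we may take $x_0=0$ and $R=1$. If $p\ge2$, we use \eqref{basic} with $\eta=\zeta^2$ and H\"older's inequality:
\[
c\Big(\int f\eta\Big)^2\le D(f\eta)\le C\int u^2\zeta^2\le C\Big(\int f\eta\Big)^{2/p}.
\]
Thus $\int f\eta\le C$, and the lemma follows.

Now let $p<2$, so that $u>0$. We first bound the mass of $f$, following \cite{MV1}. Multiplying \eqref{eq} by $\zeta_r^2/u$ gives $\av{vu^{p-2}}{B_r}\le Cr^{-2}$ for every $r>0$. On $B_r$ we have $v\ge cr^\alpha\av{f}{B_r}$, and Jensen's inequality gives $\av{u^{p-2}}{B_r}\ge\av{f}{B_r}^{1-2/p}$. Hence $\av{f}{B_r}\le Cr^{-p\gamma}$. Since $p<2$ implies $p\gamma>\alpha$, we obtain
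\begin{equation}\label{tail}
\int f(y)(1+|y|)^{\alpha-N}dy\le C .
\end{equation}

Take $\eta=\zeta^k$ with an integer $k\ge N$ to be fixed. By homogeneity,
\[
(s^k-t^k)^2\le(p-1)s^kt^k+C|s-t|^{2k}\quad\mbox{for } s,t\ge0 .
\]
Moreover $I_\alpha(x-y)|\zeta(x)-\zeta(y)|^{2k}$ is at most $C(1+|x-y|)^{\alpha-N}$, and it vanishes unless $x$ or $y$ lies in $B_2$. So \eqref{tail} gives
\begin{align*}
\int vf\eta^2&=D(f\eta)+\frac12\iint I_\alpha(x-y)f(x)f(y)\big(\eta(x)-\eta(y)\big)^2\\
&\le pD(f\eta)+C .
\end{align*}
Inserting this in \eqref{basic}, we get $p(p-1)D(f\eta)\le\int u^2|\nabla\eta|^2+C$. By \eqref{id} and Sobolev's inequality,
\[
\|u\zeta^k\|_{2^*}^2+D(f\eta)\le C\|u\zeta^{k-1}\|_2^2+C .
\]
Define $\theta\in(0,1)$ by $\frac12=\frac\theta{2^*}+\frac{1-\theta}p$, and fix $k$ with $k(1-\theta)\ge1$. Then
\[
\|u\zeta^{k-1}\|_2\le\|u\zeta^k\|_{2^*}^\theta\|u\|_{L^p(B_2)}^{1-\theta},
\]
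and we conclude by \eqref{tail} and Young's inequality.
\end{proof}

We recall a classical formula; see \cite[Ch.~IV]{SW2} and \cite{Y}. If $Y_\ell$ is a spherical harmonic of degree $\ell$ and $|\mathrm{Re}\,z|<\frac{N-\alpha}2$, then
\begin{equation}\label{mellin}
I_\alpha*\big(|x|^{-\frac{N+\alpha}2+z}Y_\ell\big)=\kappa_\ell(z)\,|x|^{-\frac{N-\alpha}2+z}Y_\ell,
\end{equation}
where
\[
\kappa_\ell(z)=2^{-\alpha}\,\frac{\Gamma(\frac{N-\alpha}4+\frac{\ell+z}2)\,\Gamma(\frac{N-\alpha}4+\frac{\ell-z}2)}{\Gamma(\frac{N+\alpha}4+\frac{\ell+z}2)\,\Gamma(\frac{N+\alpha}4+\frac{\ell-z}2)} .
\]
Note that $\kappa_\ell$ is even, that $\kappa_\ell(i\xi)>0$ for real $\xi$, and that $\rho_\alpha(\tau)=\kappa_0(0)/\kappa_0(\tau)$.

\begin{lem}\label{riesz}
Let $0\le\tau<\frac{N-\alpha}2$. Let $\omega>0$ be radial and locally Lipschitz, with $|x||\nabla\omega|\le\tau\omega$. Then for every measurable $f\ge0$,
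\[
\rho_\alpha(\tau)\int(I_\alpha*f)\,f\omega^2\le D(f\omega).
\]
Moreover $0<\rho_\alpha(\tau)\le1$.
\end{lem}

\begin{proof}
By monotone convergence we may assume that $g=f\omega$ is bounded, with compact support in $\R^N\setminus\{0\}$. We have $|\log\frac{\omega(x)}{\omega(y)}|\le\tau|\log\frac{|x|}{|y|}|$. Symmetrizing in $x$ and $y$ and using $g\ge0$, we find
\begin{align*}
\int(I_\alpha*f)f\omega^2&=\iint I_\alpha(x-y)\cosh\Big(\log\frac{\omega(x)}{\omega(y)}\Big)g(x)g(y)\\
&\le\iint I_\alpha(x-y)\frac{|x|^\tau}{|y|^\tau}\,g(x)g(y)=:J_\tau .
\end{align*}
Since $J_0=D(g)$, it suffices to prove that $\rho_\alpha(\tau)J_\tau\le J_0$.

Write $x=e^t\theta$ and $G(t,\theta)=e^{(N+\alpha)t/2}g(x)$. Then $J_\tau$ is the quadratic form, evaluated at $G\in L^2(\R\times S^{N-1})$, of the operator with kernel
\[
c_{N,\alpha}\,e^{\tau(t-t')}\big(2\cosh(t-t')-2\theta\cdot\theta'\big)^{\frac{\alpha-N}2}.
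\]
This kernel is integrable in $(t',\theta')$. By \eqref{mellin}, the operator multiplies $e^{i\xi t}Y_\ell$ by $\kappa_\ell(i\xi-\tau)$. By Plancherel's theorem, we therefore only need to show that
\begin{equation}\label{symbol}
|\kappa_\ell(\tau+i\xi)|\le\frac{\kappa_0(\tau)}{\kappa_0(0)}\,\kappa_\ell(i\xi)\qquad\mbox{for all }\ell\ge0,\ \xi\in\R .
\end{equation}

Integrate twice the formula $(\log\Gamma)''(z)=\int_0^\infty\frac{se^{-zs}}{1-e^{-s}}\,ds$. This gives
\[
\log\frac{\kappa_\ell(z)}{\kappa_\ell(0)}=\int_0^\infty\big(\cosh(zs)-1\big)e^{-\ell s}m(s)\,ds,
\]
where
\[
m(s)=\frac{2\big(e^{-(N-\alpha)s/2}-e^{-(N+\alpha)s/2}\big)}{s(1-e^{-2s})}>0 .
\]
In particular $\kappa_0(\tau)\ge\kappa_0(0)$. Taking real parts,
\begin{align*}
\log\frac{|\kappa_\ell(\tau+i\xi)|}{\kappa_\ell(i\xi)}&=\int_0^\infty\big(\cosh(\tau s)-1\big)\cos(\xi s)\,e^{-\ell s}m(s)\,ds\\
&\le\int_0^\infty\big(\cosh(\tau s)-1\big)m(s)\,ds=\log\frac{\kappa_0(\tau)}{\kappa_0(0)} .
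\end{align*}
This is \eqref{symbol}.
\end{proof}

\begin{lem}\label{ten}
If $N=10$ and $0<\sigma<\frac{N-\alpha}2$, then $H(\sigma)>1$.
\end{lem}

\begin{proof}
Set $\e=\alpha/2$ and $b=5-\e-\sigma>0$. Then $\gamma=4-\sigma\in(0,4)$ and $b=\gamma+1-\e$. The function
\[
L(t)=\log\Gamma\Big(\frac{t+\e}2\Big)-\log\Gamma\Big(\frac{t-\e}2\Big)
\]
is increasing and concave for $t>\e$, and $L(t+2)=L(t)+\log\frac{t+\e}{t-\e}$. We have $\log\rho_\alpha(\sigma)=L(5-\sigma)+L(5+\sigma)-2L(5)$. Hence \eqref{exps} gives
\[
16H(\sigma)=(8-\gamma)(1+\e+bQ),\qquad \log Q=L(7-\sigma)+L(5+\sigma)-2L(5).
\]

If $Q\ge1$, then $16H(\sigma)\ge(8-\gamma)(2+\gamma)>16$. This covers the case $\sigma\le2$, because $L$ is increasing. It also covers the case $\e\le1$. Indeed, $\log Q$ is then a concave function of $\sigma\in[0,4]$ which is positive at $\sigma=0$, while at $\sigma=4$
\[
Q=\frac{(3-\e)(5+\e)(7+\e)}{(3+\e)(5-\e)(7-\e)}\ge1 .
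\]
Here the numerator exceeds the denominator by $2\e(1-\e^2)$.

It remains to treat $\sigma>2$ and $\e>1$, so that $\gamma<2$. If $\e\ge\frac53$, then $16H(\sigma)>6(1+\e)\ge16$. If $1<\e<\frac53$, then
\[
Q\ge e^{L(3)+L(7)-2L(5)}=\frac{(3-\e)(5+\e)}{(3+\e)(5-\e)}>\frac12,
\]
and so $16H(\sigma)>(8-\gamma)(2+\frac\gamma2)>16$.
\end{proof}

\section{Proof of Theorem \ref{main2}}

We will show that the solution has finite energy, and then apply a Poho\v zaev identity. For large $p$ we first need a pointwise estimate.

\begin{lem}\label{decay}
Let $(\alpha-2)p\ge2\alpha$, and let $u$ be stable outside a compact set. Then $|x|^2v|u|^{p-2}\to0$ as $|x|\to\infty$.
\end{lem}

\begin{proof}
The assumption can be written $\alpha(p-2)\ge2p$; in particular $p>2$.

\emph{Step 1.} We claim that if $u$ is stable in $B_{2r}(x_0)$, then
\begin{equation}\label{RH}
\av{f}{B_r(x_0)}^{1/p}\le C\av{|u|}{B_{2r}(x_0)} .
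\end{equation}
We may take $x_0=0$ and $r=1$. Let $w=|u|^{p/2}$ and $\eta=\zeta^k$. Multiply \eqref{eq} by $|u|^{p-2}u\eta^2$, and use \eqref{stab} with $\varphi=w\eta$, dropping the term with $D$. This gives
\begin{align*}
\frac{4(p-1)}{p^2}\int|\nabla w|^2\eta^2+\frac4p\int w\eta\nabla w\cdot\nabla\eta&=\int v|u|^{p-2}w^2\eta^2\\
&\le\frac1{p-1}\int|\nabla(w\eta)|^2 .
\end{align*}
Since $4(p-1)^2>p^2$, we deduce that $\int|\nabla(w\eta)|^2\le C\int w^2|\nabla\eta|^2$. Hence $\|w\zeta^k\|_{2^*}\le C\|w\zeta^{k-1}\|_2$. For $k$ large, H\"older's inequality bounds the last norm by $\|w\zeta^k\|_{2^*}^\theta\|w\|_{L^{2/p}(B_2)}^{1-\theta}$ for some $\theta\in(0,1)$. This proves \eqref{RH}.

\emph{Step 2.} Let $|x_0|=16R$, with $R$ so large that $u$ is stable in $B_{8R}(x_0)$. Constants may now depend on $u$, but not on $x_0$ or $j$. Set
\[
r_j=2^{3-j}R,\quad B^j=B_{r_j}(x_0),\quad m_j=\av{|u|}{B^j},\quad M=\av{f}{B^0}^{1/p}.
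\]
Since $v(0)<\infty$, we have $R^\alpha M^p\to0$ as $R\to\infty$. Consequently $R^2M^{p-2}\to0$ as well. We claim that, for $R$ large,
\begin{equation}\label{ind}
m_j\le2\cdot4^NM\quad\mbox{for all }j\ge0 .
\end{equation}

Clearly $m_0,m_1,m_2\le4^NM$. Suppose that \eqref{ind} holds up to some $j\ge2$. For $y\notin B^1$ we have $|y|\le5|y-x_0|$. So, by \eqref{RH},
\begin{align*}
\av{v}{B^j}&\le C\int f(y)\big(r_j+|y-x_0|\big)^{\alpha-N}dy\\
&\le C\sum_{i=1}^jr_i^\alpha\av{f}{B^i}+Cv(0)\le CR^\alpha M^p+Cv(0)\le C .
\end{align*}
By \eqref{basic} and \eqref{RH},
\[
\av{vf}{B^j}\le Cr_j^{-2}\av{u^2}{B^{j-1}}\le Cr_j^{-2}m_{j-2}^2\le Cr_j^{-2}M^2 .
\]
Kato's inequality gives $-\Delta|u|\le v|u|^{p-1}$. By the mean value formula and H\"older's inequality,
\begin{align*}
m_{j+1}-m_j&\le Cr_j^2\av{v|u|^{p-1}}{B^j}\le Cr_j^2\av{v}{B^j}^{1/p}\av{vf}{B^j}^{1-1/p}\\
&\le CM\big(r_j^2M^{p-2}\big)^{1/p}.
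\end{align*}
The same bound holds at the indices $2,\dots,j-1$. Summing, we obtain $m_{j+1}\le4^NM+CM(R^2M^{p-2})^{1/p}$, which proves \eqref{ind} for $R$ large.

Letting $j\to\infty$ in \eqref{ind}, we find that $|u(x)|=o(|x|^{-\alpha/p})$ as $|x|\to\infty$. Now split the integral defining $v(x)$ at $|y-x|=|x|/2$. For large $|x|$ the inner part is bounded, by this decay, and the outer part is at most $Cv(0)$. Thus $v$ is bounded, and $v|u|^{p-2}=o(|x|^{-\alpha(p-2)/p})=o(|x|^{-2})$.
\end{proof}

The two equations of \eqref{sys} are combined in the next statement.

\begin{prop}\label{finite}
Suppose that \eqref{JL} fails and that $u$ is stable outside a compact set. Then
\[
\int\Big(|\nabla u|^2+\frac{u^2}{|x|^2}+vf\Big)<\infty .
\]
\end{prop}

\begin{proof}
Fix $\tau$ with $\max(\sigma,0)<\tau<\frac{N-2}2$; it will be restricted further below. For $R$ large let $\omega=\min\{1,(R/|x|)^\tau\}$, and set
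\[
X=\int vf\omega^2,\qquad Y=\int\frac{u^2\omega^2}{|x|^2},\qquad Z=\int u^2|\nabla\omega|^2\le\tau^2Y .
\]
For large $r$, cover $A_r=B_{2r}\setminus B_r$ by a fixed number of balls of radius $r/4$ with centers in $A_r$. Lemma \ref{energy} gives
\[
r^{-2}\int_{A_r}u^2+D(f1_{A_r})\le Cr^{2\sigma}.
\]
Since $\tau>\sigma$, summing over dyadic annuli shows that $Y$ and $D(f\omega)^{1/2}$ are finite. In particular $\int u^2|\nabla(\omega\zeta_k)|^2\to Z$ as $k\to\infty$.

We first use the equation for $u$. Take $\eta=\omega\zeta_k$ in \eqref{id}, apply Hardy's inequality, and let $k\to\infty$. We obtain $\frac{(N-2)^2}4Y\le X+Z$ and $\int_{B_R}|\nabla u|^2\le X+Z$. With $a_1=\rho_2(\tau)$, the bound $Z\le\tau^2Y$ then gives
\begin{equation}\label{first}
a_1\frac{(N-2)^2}4\,Y\le X,\qquad a_1(X+Z)\le X .
\end{equation}
It is therefore enough to bound $X$ independently of $R$, and then to let $R\to\infty$.

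\emph{Case 1: $\sigma<\frac{N-\alpha}2$.} Either $\sigma\le0$, and we note that $H(0)=2p-1>1$, or else $\sigma>0$ and $H(\sigma)>1$. In both situations we can choose $\tau$ so that, in addition, $\tau<\frac{N-\alpha}2$ and $H(\tau)>1$. With $a_2=\rho_\alpha(\tau)$, Lemma \ref{riesz} applied to the equation for $v$ gives
\begin{equation}\label{second}
a_2X\le D(f\omega)<\infty .
\end{equation}

Fix a smooth function $0\le\chi\le1$, supported in the region where $u$ is stable and equal to $1$ outside a ball. Let $R$ exceed the radius of that ball. Taking $\eta=\chi\omega\zeta_k$ in \eqref{basic} and letting $k\to\infty$, we get
\[
(p-2)\int vf\chi^2\omega^2+pD(f\chi\omega)\le Z+\int u^2|\nabla\chi|^2 .
\]
Both $X-\int vf\chi^2\omega^2$ and $D(f\omega)-D(f\chi\omega)$ lie between $0$ and $2\int(1-\chi)vf$. Hence
\begin{equation}\label{third}
(p-1)X+pD(f\omega)\le X+Z+C_0,
\end{equation}
with $C_0$ independent of $R$. Combining \eqref{first}, \eqref{second} and \eqref{third}, we arrive at
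\[
H(\tau)X=a_1(p-1+pa_2)X\le X+C_0 .
\]
Since $X$ is finite, $X\le C_0/(H(\tau)-1)$.

\emph{Case 2: $\sigma\ge\frac{N-\alpha}2$.} This means that $(\alpha-2)p\ge2\alpha$. By Lemma \ref{decay}, for every $\delta>0$ we have $X\le\delta Y+C_\delta$, with $C_\delta$ independent of $R$. Since $Y$ is finite, \eqref{first} bounds $Y$, and hence $X$, once $\delta$ is small.
\end{proof}

We can now prove Theorem \ref{main2}. By Proposition \ref{finite} and \eqref{id} with $\eta=\zeta_k$,
\[
\int|\nabla u|^2=D(f)<\infty .
\]
We derive the Poho\v zaev identity as in \cite{MV2}. Let $\xi(x)=\zeta_k(x)x$, and multiply \eqref{eq} by $\xi\cdot\nabla u$. The left side tends to $-\frac{N-2}2\int|\nabla u|^2$ as $k\to\infty$. The right side is $\frac1p\int v\,\xi\cdot\nabla f$, which equals
\[
-\frac1p\iint I_\alpha(x-y)f(x)f(y)\Big[\mathrm{div}\,\xi(x)-\frac{N-\alpha}2\,\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^2}\Big].
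\]
To justify this, replace $|x-y|^2$ by $|x-y|^2+\delta$ in the kernel, integrate by parts, symmetrize, and let $\delta\to0$. The bracket is bounded uniformly in $k$ and tends to $\frac{N+\alpha}2$. By dominated convergence,
\[
\Big(N-2-\frac{N+\alpha}p\Big)D(f)=0 .
\]
As $p\ne p_S$, we conclude that $u\equiv0$. \qed

\section{Proof of Theorem \ref{main}}

Suppose first that \eqref{JL} fails and that $u$ is stable. By Proposition \ref{finite} we may take $\eta=\zeta_k$ in \eqref{basic} and let $k\to\infty$. This gives $(2p-2)D(f)\le0$, so $u\equiv0$.

Suppose now that \eqref{JL} holds. For $w\ge0$ define
\[
F(w)=(I_\alpha*w^p)\,w^{p-1},\qquad T(w)=I_2*F(w).
\]
The map $T$ is order preserving, is homogeneous of degree $2p-1$, and commutes with $S_\mu$. By \eqref{exps} and \eqref{mellin}, the function
\[
u_s=A|x|^{-\gamma},\qquad A^{2p-2}\kappa_0(\sigma)=\gamma(N-2-\gamma),
\]
satisfies $T(u_s)=u_s$. In what follows $a_1=\rho_2(\sigma)$, $a_2=\rho_\alpha(\sigma)$ and $\phi=|x|^{-\frac{N-2}2}$.

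\medskip
\emph{Step 1: a subsolution.} We claim that for every $m>0$,
\begin{equation}\label{sub}
T\big((u_s-m\phi)_+\big)\ge u_s-m\phi .
\end{equation}
Put $h=m\phi/u_s=(m/A)|x|^{-\sigma}$. By \eqref{mellin},
\[
I_\alpha*(u_s^ph)=a_2h\,(I_\alpha*u_s^p),\qquad I_2*\big(F(u_s)h\big)=a_1hu_s .
\]
Apply Jensen's inequality to the convex function $t\mapsto(1-t)_+^p$ and the measure $I_\alpha(x-y)u_s^p(y)\,dy$. The first identity gives
\[
F\big((u_s-m\phi)_+\big)\ge F(u_s)\,(1-a_2h)_+^p(1-h)_+^{p-1}.
\]
Recall that $1-\theta t\ge(1-t)^\theta$ for $\theta,t\in[0,1]$. Where $h<a_1$, we take $t=h/a_1$ and obtain
\[
(1-a_2h)^p(1-h)^{p-1}\ge\Big(1-\frac h{a_1}\Big)^{a_1(pa_2+p-1)}\ge1-\frac h{a_1},
\]
because $H(\sigma)\le1$. Where $h\ge a_1$, the quantity $1-h/a_1$ is nonpositive. So $F((u_s-m\phi)_+)\ge F(u_s)(1-h/a_1)$ everywhere, and the second identity gives \eqref{sub}.

\medskip
\emph{Step 2: bounded approximations.} Fix $\lambda\in(0,1)$. Let $w_0=0$, and let
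\[
w_{k+1}=T(w_k)\ \mbox{ in }B_1,\qquad w_{k+1}=\lambda u_s\ \mbox{ in }\R^N\setminus B_1 .
\]
By induction $w_k\le w_{k+1}\le\lambda u_s$, and $w_k$ is radial and nondecreasing in $\lambda$. Also $S_\mu w_k\ge w_k$ for $\mu\ge1$; that is, $|x|^\gamma w_k$ is nondecreasing in $|x|$. The limit $u_\lambda$ of $w_k$ has the same properties, and $u_\lambda=T(u_\lambda)$ in $B_1$.

We show that $u_\lambda$ is bounded. For $c<\gamma$ close to $\gamma$, formula \eqref{mellin} gives
\[
T(A|x|^{-c})=K(c)A|x|^{-c^*},\qquad \gamma-c^*=(2p-1)(\gamma-c),
\]
where $K(c)\to1$ as $c\to\gamma$. Fix such a $c$ with $\lambda^{2p-2}K(c)\le1$. Suppose that $w_k\le A|x|^{-c^*}$. Taking a geometric mean with the bound $w_k\le\lambda u_s$, we get $w_k\le\lambda^{\frac{2p-2}{2p-1}}A|x|^{-c}$. Hence $T(w_k)\le A|x|^{-c^*}$, and so $w_{k+1}\le A|x|^{-c^*}$. By induction $u_\lambda\le A|x|^{-c^*}$, where $c^*<\gamma$.

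Next, suppose that $u_\lambda\le C|x|^{-d}$ in $B_1$ for some $d\in(0,\gamma)$. Estimating the two Riesz potentials in $T$, and using $u_\lambda\le u_s$ outside $B_1$, we get $u_\lambda\le C(1+|x|^{-d'})$ in $B_1$ for every
\[
d'>\ell(d):=(p-1)d+(pd-\alpha)_+-2 .
\]
The function $\ell(d)-d$ is convex, equals $-2$ at $d=0$ and vanishes at $d=\gamma$. So $\ell(d)\le d-2(1-d/\gamma)$. After finitely many steps the exponent is negative, and $u_\lambda$ is bounded.

\medskip
\emph{Step 3: $M_\lambda:=\sup u_\lambda\to\infty$ as $\lambda\to1$.} Otherwise $u_1=\lim_{\lambda\to1}u_\lambda$ is bounded, with $u_1=T(u_1)$ in $B_1$ and $u_1=u_s$ outside $B_1$. Then
\[
m=\sup\frac{u_s-u_1}\phi\in(0,A].
\]
We have $u_1\ge(u_s-m\phi)_+$, with strict inequality outside $B_1$. So \eqref{sub} gives $u_1\ge u_s-m\phi+c_0$ in $B_1$, for some $c_0>0$. Therefore
\[
\frac{u_s-u_1}\phi\le\min\big\{A|x|^\sigma,\ m-c_0|x|^{\frac{N-2}2}\big\}\quad\mbox{in }B_1 .
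\]
Since $\sigma>0$, the supremum of the right side is less than $m$. This is a contradiction.

\medskip
\emph{Step 4: blow-up.} Let $\mu=M_\lambda^{-1/\gamma}$ and $U_\lambda=S_\mu u_\lambda$. Then $\sup U_\lambda=1$, $U_\lambda\le u_s$, and $U_\lambda=T(U_\lambda)$ in $B_{1/\mu}$. Because $\alpha<p\gamma<N$, we have $F(U_\lambda)\le C(1+|x|)^{-\gamma-2}$. Hence the functions $T(U_\lambda)$ are uniformly Lipschitz.

Along a sequence $\lambda\to1$, the $U_\lambda$ converge locally uniformly to a radial function $U\le u_s$. The bound $U_\lambda\le u_s$ gives $\sup U=1$, and dominated convergence gives $U=T(U)$. Thus $U>0$. Locally $I_\alpha*U^p$ is at least as regular as $U$, so Schauder estimates show that $U$ is a smooth solution of \eqref{eq}. Moreover $S_\mu U\ge U$ for all $\mu\ge1$.

\medskip
\emph{Step 5: stability.} The function
\[
\psi=\partial_\mu S_\mu U\big|_{\mu=1}=\gamma U+x\cdot\nabla U
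\]
is nonnegative, and $\psi(0)>0$. Divide the identity $-\Delta(S_\mu U-U)=F(S_\mu U)-F(U)$ by $\mu-1$ and let $\mu\downarrow1$. Fatou's lemma gives
\[
-\Delta\psi\ge(p-1)(I_\alpha*U^p)U^{p-2}\psi+pU^{p-1}I_\alpha*(U^{p-1}\psi).
\]
In particular $\psi$ is superharmonic, hence positive. Multiply this inequality by $\varphi^2/\psi$ and integrate. We have $\int(-\Delta\psi)\varphi^2/\psi\le\int|\nabla\varphi|^2$, and in the nonlocal term we use
\[
\varphi(x)^2\frac{\psi(y)}{\psi(x)}+\varphi(y)^2\frac{\psi(x)}{\psi(y)}\ge2\varphi(x)\varphi(y).
\]
The result is \eqref{stab} for $U$. This completes the proof of the equivalence.

\medskip
Finally, suppose that \eqref{JL} holds for some $N\le10$, and let $U$ be the stable solution just constructed. Regard $U$ as a function on $\R^{10}=\R^N\times\R^{10-N}$. Integrating the Riesz kernel of $\R^{10}$ over the extra variables gives the Riesz kernel of $\R^N$ of the same order. So $U$ solves \eqref{eq} in $\R^{10}$.

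It is also stable there. Indeed, $(|\xi|^2+|\xi'|^2)^{-\alpha/2}\le|\xi|^{-\alpha}$, so by Plancherel's theorem the form $D$ of $\R^{10}$ is at most the integral of the forms $D$ on the slices $\R^N\times\{x'\}$, and we can apply \eqref{stab} on each slice. By the first part of the proof, \eqref{JL} then holds in dimension $10$. This contradicts Lemma \ref{ten}. \qed

\end{document}
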